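\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TC}{\underline{\mathbb C}}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathfrak D}
\newcommand{\pin}{\mathfrak p^+}
\newcommand{\jet}{\R\mathcal J}
\newcommand{\op}{\R\mathcal C}
\newcommand{\db}{\bar\partial}
\newcommand{\ud}{\underline{\mathbf d}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\mult}{mult}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theo}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
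\newtheorem{Remark}{Remark}[section]

\title{Determinant of real Cauchy-Riemann operators:\\ a short proof of a theorem of Cr\'etois}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\centerline{\textbf{Abstract}}
Cr\'etois identified the determinant bundle of the real Cauchy-Riemann operators over a real curve with a product of terms coming from $Pin^+$ structures, from a real divisor and from the cohomology of the curve. We give a short self-contained proof of this theorem, in every rank, for every topological type of real curve, and for both fixed and moving divisors.

The reduction to rank one comes from adding the automorphism $-1$ of an auxiliary bundle of rank two. The case of rank one comes from two exact sequences of finite-dimensional spaces. When the divisor moves around a loop, the same sequences give the signs of the gauge transformations, which the original proof had to compute beforehand.
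\medskip

\noindent
\textsc{AMS classification}: 14H60, 53D45\\
\textsc{Keywords}: real curves, Cauchy-Riemann operators, determinant lines, $Pin$ structures, divisors

\tableofcontents

\section*{Introduction}

\subsection*{Motivation}

To count real pseudo-holomorphic curves with signs, as Welschinger \cite{Wel} did in genus zero, one has to know how far their moduli spaces are from being orientable. After linearization, this is a question about the determinant lines of real Cauchy-Riemann operators. Fukaya, Oh, Ohta and Ono \cite{FOOO} oriented these lines over the disc by means of relative $Spin$ structures. Solomon \cite{Sol} used $Pin$ structures to treat bordered surfaces and non-orientable boundary conditions, and Chen and Zinger \cite{CZ} gave a systematic account. These constructions apply to curves which their real part cuts in two.

Cr\'etois dealt with arbitrary real curves. He studied gauge transformations in \cite{Cr1} (see also Okonek and Teleman \cite{OT} for line bundles). He then described the determinant bundle in a way that respects all automorphisms \cite[Th\'eor\`eme 1.2]{Cr2}, and deduced formulas for the first Stiefel-Whitney class of the moduli spaces. Georgieva and Zinger \cite{GZ1,GZ2} obtained orientations in all genera, under hypotheses which include a real square root of the top exterior power. The appendix of \cite{GZ1} also gives a less technical argument for one step of \cite{Cr2}, the reduction to rank one; it still relies on a sign computation \cite[Remark 1.5]{GZ1}. We know of no second proof of the whole theorem. The aim of this article is to give a short one.

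\subsection*{Real automorphisms and the determinant bundle}

Let $\Sigma$ be a closed connected oriented surface of genus $g$ with an orientation-reversing involution $c$. The components of the fixed locus $\R\Sigma$ are called \emph{ovals}; there may be none. The curve is \emph{separating} if $\Sigma\setminus\R\Sigma$ is disconnected. A \emph{bundle} over $\Sigma$ will mean a complex vector bundle $N$ with an antilinear involution covering $c$. Its fixed locus $\R N$ is an $\R$-vector bundle over $\R\Sigma$. Functions, sections, forms, divisors and maps are called \emph{real} when they respect the involutions; for a function this means $f\circ c=\bar f$.

\begin{Def}
An isomorphism $(\Phi,\varphi):N\to N'$ is a real isomorphism $\Phi$ of complex vector bundles covering a real orientation-preserving diffeomorphism $\varphi$ of $\Sigma$. A construction is canonical if it commutes with all isomorphisms, complex structures and divisors being transported by $\varphi$.
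\end{Def}

Let $\R J(\Sigma)$ be the space of positively oriented complex structures for which $c$ is antiholomorphic. Let $\op(N)$ be the space of pairs $(\db,J)$, where $J\in\R J(\Sigma)$ and $\db$ is a $\C$-linear Cauchy-Riemann operator on $N$ over $(\Sigma,J)$ commuting with the involutions. Both spaces are contractible: the first consists of the conformal classes of invariant metrics, and the second is an affine bundle over the first. Each $\db$ is regarded as a Fredholm operator from real sections to real $(0,1)$-forms, in Sobolev completions. The lines $\det(\ker\db)\otimes\det(\coker\db)^*$ form the determinant bundle $\Det(N)\to\op(N)$.

\subsection*{Overview of the article}

Let $D$ be a real divisor representing $\det N$. The theorem involves the product $\pin(\R N)$ of the sets of $Pin^+$ structures over the ovals, a space $\jet_D$ of jets along $D$, a product $T_D$ of cotangent lines of $\R\Sigma$, and a double cover $\DD(N)$ built from the meromorphic sections of $\det N$ with divisor $D$. The precise statement is Theorem \ref{main}.

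\begin{Theo}[Cr\'etois]
If $N$ has rank $n$, then $\Det(N)$ is canonically isomorphic to
\[
\pin(\R N)\otimes\DD(N)\otimes\det\big(H^1(\Sigma,\R)_{-1}\big)^{\otimes n}\otimes\det(\jet_D)\otimes T_D .
\]
This holds for a fixed divisor with arbitrary multiplicities, and in families for divisors with multiplicities $\pm1$.
\end{Theo}

As in \cite{Cr2}, we first reduce to rank one (\S\ref{sec1}) and then compare with the trivial bundle (\S\ref{sec2}). Three arguments shorten this route.

First, we add to a gauge transformation of determinant one the automorphism $-1$ of a bundle of rank two, chosen so that the sum is homotopic to the identity. The sign is then the parity of a degree (Lemma \ref{sign}). No generators of the gauge group, gluing or degeneration are needed.

Second, we compare only $\OO(D)$ with $\OO$, all points of $D$ being treated at once (Proposition \ref{OD}). This replaces the elementary transformations of \cite{Cr2}, which have to be performed coherently on all operators, on automorphisms and on $\DD(N)$.

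Third, the definition of $\DD(N)$ requires knowing which gauge transformations of a line bundle preserve the orientations. In \cite[Proposition 1.8]{Cr2} this rests on the real symplectic bases and the cokernel computations of \cite{Cr1}. We deduce it from Proposition \ref{OD} by sliding at most two points along a curve (Lemma \ref{slide}).

Several ingredients are due to others. The obstruction argument of Lemma \ref{obstruction}, the $Pin^+$ structure attached to a line bundle and Lemma \ref{trivial} are in \cite{Cr1,Cr2}. Signs are read off from the index of a summand on which an automorphism acts by $-1$ in \cite[\S2]{Sol}, over the disc, and in \cite{Cr1}, for reflections in graphs of meromorphic sections. Proposition \ref{OD} is the real form of a classical property of the determinant of cohomology \cite{KM,Del}. Finally, Cr\'etois identified the gauge transformations produced by sliding points, and used their signs to compute the monodromy of $\DD(N)$ \cite[Proposition 1.9 and the remark after it]{Cr2}. We run that argument backwards. We use no result of \cite{Cr1,Cr2} without proving it.

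\medskip
\noindent\textbf{Notations}

\begin{itemize}
\item $N$ is a bundle of rank $n\geq1$, $L=\det N$, and $\TC$ is the trivial line bundle, on which $\varphi$ acts by $\varphi\times\id$.
\item $\R GL(N)$ is the group of automorphisms covering the identity, or gauge transformations, and $\R SL(N)$ is its subgroup of determinant one.
\item $H^1(\Sigma,\R)_{-1}$ is the $(-1)$-eigenspace of $c^*$.
\item $o(W)$ is the set of the two orientations of $\det W$. Sets with two elements are $\{\pm1\}$-torsors. Their tensor product does not depend on the order of the factors, and each is its own inverse.
\item As in \cite{Cr2}, isomorphisms of $\R$-line bundles are taken up to homotopy. They are therefore isomorphisms of the double covers of orientations.
\end{itemize}

We work with smooth data. The proofs are the same for the complex structures of class $C^l$ used in \cite{Cr2}, since we only take high derivatives of holomorphic functions.

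\section{Real automorphisms and reduction to rank one}\label{sec1}

\subsection{Orientations of the determinant bundle}

We recall the standard description of determinant bundles \cite[Appendix A.2]{MS}, \cite{Zin}. Let $A:X\to Y$ be an $\R$-linear Fredholm operator. A finite-dimensional subspace $V\subset Y$ is \emph{transverse} to $A$ if $\im A+V=Y$. Put $K=A^{-1}(V)$ and write $K=\ker A\oplus W$ and $V=V_0\oplus AW$, in this order. Then $V_0\cong\coker A$, and cancelling $W$ against $AW$ gives
\begin{equation}\label{chart}
o(\Det A)=o(K)\otimes o(V).
\end{equation}
When $A$ and $V$ vary continuously, transversality is an open condition, the spaces $K$ form a vector bundle, and (\ref{chart}) is continuous. There is also a natural continuous isomorphism $\Det(A\oplus A')=\Det A\otimes\Det A'$. The other sign conventions in use give canonically isomorphic bundles \cite[\S3]{Zin}.

Since $\op(N)$ is contractible, $\Det(N)$ has two orientations. Let $\lambda(N)$ be the set they form, and let $\chi_N(f)=\pm1$ be the sign by which $f\in\R GL(N)$ acts on $\lambda(N)$. The character $\chi_N$ is invariant under homotopy. We have $\lambda(N\oplus N')=\lambda(N)\otimes\lambda(N')$ and
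\begin{equation}\label{chi}
\chi_{N\oplus N'}(f\oplus f')=\chi_N(f)\,\chi_{N'}(f'),\qquad \chi_N(-1)=(-1)^{\deg N+n(1-g)}.
\end{equation}
Indeed, $-1$ fixes every operator and acts by $-1$ on its kernel and cokernel, and the index is $\deg N+n(1-g)$ by the Riemann-Roch theorem.

\subsection{Action on $Pin^+$ structures}

For $n\geq2$, let $\widetilde{GL}_n$ be the double covering group of $GL_n(\R)$ which is connected over $SL_n(\R)$ and in which reflections lift to elements of order two. A $Pin^+$ structure on an $\R$-vector bundle of rank $n$ is a lift of its frame bundle to $\widetilde{GL}_n$, up to isomorphism. Over a circle there are two of them. We set
\[
\pin(\R N)=\bigotimes_{C\text{ oval}}Pin^+(\R N|_C),
\]
and take this torsor to be trivial if $n=1$ or $\R\Sigma=\emptyset$.

\begin{Proposition}\label{rank}
There is a canonical isomorphism
\[
\lambda(N)=\pin(\R N)\otimes\lambda(L)\otimes\lambda(\TC)^{\otimes(n-1)}.
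\]
\end{Proposition}

We begin with two lemmas.

\begin{Lemma}\label{obstruction}
\begin{enumerate}[(a)]
\item There is an isomorphism $L\oplus\TC^{n-1}\to N$ covering the identity whose determinant is $\id_L$.
\item Let $f\in\R SL(N)$. If $f|_{\R N}$ is homotopic to the identity through automorphisms of determinant one, then $f$ is homotopic to the identity in $\R SL(N)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In each case we look for an equivariant section of a fibration with fibre $SL_n(\C)$, over $\Sigma$ in (a) and over $\Sigma\times[0,1]$ in (b). In (a) it exists over $\R\Sigma$, because $SL_n(\R)$ is connected. In (b) it is given over $\R\Sigma\times[0,1]$ and $\Sigma\times\{0,1\}$. Lift a triangulation of $\Sigma/c$. The remaining cells have dimension at most three and come in conjugate pairs. Since $SL_n(\C)$ is $2$-connected, we can extend the section over one cell of each pair, in order of dimension, and over the other by symmetry.
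\end{proof}

\begin{Lemma}\label{sign}
An element of $\R SL(N)$ acts by the same sign on $\lambda(N)$ and on $\pin(\R N)$.
\end{Lemma}

\begin{proof}
We may assume $n\geq2$. Let $\xi$ be an $\R$-vector bundle of rank at least two over a circle. For an automorphism $f$ of $\xi$ of determinant one, let $\varepsilon(f)$ be the sign of its action on $Pin^+(\xi)$. The automorphisms of the fibre at $x$ of a $Pin^+$ structure which lie over $SL(\xi_x)$ form the connected double cover $\widetilde{SL}(\xi_x)$. So $\varepsilon(f)=1$ if and only if $f$ lifts to a section of $\widetilde{SL}(\xi)$. This has three consequences.
\begin{enumerate}[(i)]
\item $\varepsilon(f\oplus f')=\varepsilon(f)\varepsilon(f')$. Indeed, $\varepsilon$ is a homomorphism, and the double cover of $SL(\xi_x\oplus\xi'_x)$ restricts to those of $SL(\xi_x)$ and $SL(\xi'_x)$.
\item In rank two, $\varepsilon(-1)=1$ if and only if $\xi$ is orientable. Indeed, the two lifts of $-1$ are the half-turns in the two directions, so they correspond to the orientations of $\xi_x$.
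\item In rank at least three, $\varepsilon(f)=1$ implies that $f$ is homotopic to the identity as a section of $SL(\xi)$. Indeed, the fibres of $\widetilde{SL}(\xi)$ are simply connected, so all its sections are homotopic.
\end{enumerate}

Now let $f\in\R SL(N)$, and let $C_1,\dots,C_r$ be the ovals on which $\varepsilon(f)=-1$. Choose $x_i\in C_i$ and, for any $J\in\R J(\Sigma)$, put
\[
M=\OO(x_1+\dots+x_r)\oplus\TC .
\]
Then $\R M$ is non-orientable exactly over $C_1,\dots,C_r$. By (i) and (ii), the element $f\oplus(-1)$ of $\R SL(N\oplus M)$ has $\varepsilon=1$ on every oval. By (iii) and Lemma \ref{obstruction}(b), it is homotopic to the identity. Hence (\ref{chi}) gives
\[
\chi_N(f)=\chi_M(-1)=(-1)^{r+2(1-g)}=(-1)^r,
\]
which is the sign of $f$ on $\pin(\R N)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank}]
We may assume $n\geq2$. Put $N_0=L\oplus\TC^{n-1}$. Since reflections lift to elements of order two, $t\mapsto\mathrm{diag}(t,1,\dots,1)$ lifts to a homomorphism $\R^*\to\widetilde{GL}_n$. Fix one such lift for each $n$. Applied to the frame bundle of $\R L$, it gives a $Pin^+$ structure on $\R N_0$ which is natural in $L$. This trivializes $\pin(\R N_0)$.

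An isomorphism $F:N_0\to N$ as in Lemma \ref{obstruction}(a) therefore induces
\[
\lambda(L)\otimes\lambda(\TC)^{\otimes(n-1)}=\lambda(N_0)\otimes\pin(\R N_0)\longrightarrow\lambda(N)\otimes\pin(\R N).
\]
Two choices of $F$ differ by an element of $\R SL(N)$, so they give the same map by Lemma \ref{sign}. This map is canonical: given $(\Phi,\varphi):N\to N'$, we may use $\Phi\circ F\circ\Phi_0^{-1}$ for $N'$, where $\Phi_0=\det\Phi\oplus(\varphi\times\id)$.
\end{proof}

\subsection{The case of the trivial bundle}

\begin{Lemma}\label{trivial}
There is an isomorphism $\lambda(\TC)=o(H^1(\Sigma,\R)_{-1})$ commuting with all real orientation-preserving diffeomorphisms.
\end{Lemma}

\begin{proof}
The kernel of the standard operator $\db_J$ is the line $\R$ of constants. By Hodge theory, $\alpha\mapsto(i\alpha)^{0,1}$ is an isomorphism from $H^1(\Sigma,\R)$ to $H^{0,1}(\Sigma,J)$. Since $\overline{c^*(i\alpha)}=-i\,c^*\alpha$, it maps $H^1(\Sigma,\R)_{-1}$ onto the real part, which is $\coker\db_J$. These identifications commute with diffeomorphisms. For continuity in $J$, apply (\ref{chart}) with $V$ the image of a fixed space of anti-invariant closed forms representing $H^1(\Sigma,\R)_{-1}$.
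\end{proof}

\section{Automorphisms and divisors}\label{sec2}

\subsection{Operators attached to a divisor}

We recall the definitions of \cite{Cr2}. A real divisor $D$ is \emph{compatible} with $L$ if $\deg D=\deg L$ and the ovals on which $D$ has odd degree are those over which $\R L$ is non-orientable. Line bundles over $(\Sigma,c)$ are classified by their degree and by this set of ovals, whose cardinality has the parity of the degree \cite[Propositions 4.1 and 4.2]{BHH}. So $D$ is compatible exactly when $\OO_J(D)$ and $L$ are isomorphic as smooth bundles with real structure.

Write $D=D^+-D^-$, where $D^\pm$ are effective with disjoint supports, and put $m_y=|\mult_D(y)|$. For $J\in\R J(\Sigma)$, let $\jet_{D^\pm}$ be the real part of
\[
\bigoplus_{y\in D^\pm}\ \bigoplus_{j=0}^{m_y-1}(T_y^*\Sigma)^{\otimes j},
\]
the tensor powers being complex. We set
\[
\jet_D=\jet_{D^+}\oplus(\jet_{D^-})^*,\qquad
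T_D=\bigotimes_{x\in D^+\cap\R\Sigma}(T_x^*\R\Sigma)^{\otimes m_x},
\]
and abbreviate $\ell_D=o(\jet_D)\otimes o(T_D)$.

For $\ud=(r^+,r^-,s^+,s^-)$, let $\Sigma^{(\ud)}$ be the space of compatible divisors with multiplicities $\pm1$ such that $D^\pm$ consists of $r^\pm$ real points and $s^\pm$ conjugate pairs. From now on $B$ is one of the following two spaces of pairs $(J,D)$:
\begin{enumerate}
\item $B=\R J(\Sigma)\times\{D\}$, where $D$ is any compatible divisor;
\item $B=\R J(\Sigma)\times\Sigma^{(\ud)}$.
\end{enumerate}
Locally on $B$, there are holomorphic coordinates $\zeta_y$ centred at the points of $D$, with $\zeta_{c(y)}=\overline{\zeta_y\circ c}$, which depend continuously on $(J,D)$ \cite{AB,ES}. The bundles $\OO_J(D)$ are glued from trivial ones by powers of these coordinates, so they form a locally trivial family of smooth bundles with continuously varying operators.

A \emph{polarized operator} over $(J,D)$ is an element $(\db,J)$ of $\op(L)$ together with a real meromorphic section $s$ with divisor $D$, given up to a positive constant. Equivalently, it is a smooth real isomorphism
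\[
u:\OO_J(D)\longrightarrow L
\]
covering the identity, up to a positive constant: the operator is transported by $u$, and $s=u(1)$. The polarized operators thus form a principal bundle $P\to B$ with group $\R GL(L)/\R_{>0}$, where $\R GL(L)$ is the group of real functions $\Sigma\to\C^*$.

\begin{Definition}\label{defD}
We call $L$ exceptional if the curve is separating and $\R L$ is non-orientable over every oval. In that case $\DD(N)$ is the trivial double cover of $B$, and isomorphisms preserve its trivialization. Otherwise $\DD(N)=P/\ker\chi_L$.
\end{Definition}

For the two choices of $B$, these are the bundles $\DD_D(N)$ and $\DD_{(\ud)}(N)$ of \cite{Cr2}. We prove in Proposition \ref{gauge} that $P/\ker\chi_L$ is indeed a double cover when $L$ is not exceptional.

\subsection{The main theorem: statement}

\begin{Theorem}[{\cite[Th\'eor\`eme 1.2]{Cr2}}]\label{main}
Let $N$ be a bundle of rank $n$ over a real curve, and let $B$ be either of the two spaces above. Over $\op(N)\times_{\R J(\Sigma)}B$ there is a canonical isomorphism
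\[
\Det(N)=\pin(\R N)\otimes\DD(N)\otimes\det\big(H^1(\Sigma,\R)_{-1}\big)^{\otimes n}\otimes\det(\jet_D)\otimes T_D .
\]
In particular, if $(\Phi,\varphi)$ is an automorphism of $N$ with $\varphi_*D=D$, its sign on the orientations of $\Det(N)$ is the product of its signs on these factors.
\end{Theorem}

\subsection{Polar parts and jets}

Let $\db_E$ denote the operator of $\OO_J(E)$, for a real divisor $E$.

\begin{Proposition}\label{OD}
There is an isomorphism $o(\Det\db_D)=\lambda(\TC)\otimes\ell_D$ of double covers of $B$, commuting with all real orientation-preserving diffeomorphisms.
\end{Proposition}

\begin{proof}
Fix $(J,D)$ and let $E$ range over $-D^-$, $0$ and $D$. A $(0,1)$-form vanishing near the points of $D$ may be viewed as a form with values in any of the three bundles $\OO_J(E)$. Every class in $\coker\db_E$ contains such a form, because the $\db$-equation is locally solvable. Choose a finite-dimensional space $V$ of real forms vanishing near $D$ which is transverse to the three operators.

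The space $K_E=\db_E^{-1}(V)$ consists of the real functions $v$ on the complement of $D$ which satisfy $\db v\in V$ and which, near $D$, are meromorphic with $\mathrm{div}(v)+E\geq0$. By Riemann-Roch,
\[
\dim K_E=\deg E+1-g+\dim V .
\]
Let $Q^+$ be the space of real systems of polar parts of order at most $m_y$ at the points $y$ of $D^+$. Let $Q^-$ be the space of real systems of holomorphic jets of order $m_y-1$ at the points $y$ of $D^-$. Taking polar parts and jets gives exact sequences
\begin{equation}\label{seq}
0\to K_{-D^-}\to K_D\to Q^+\to0,\qquad 0\to K_{-D^-}\to K_0\to Q^-\to0 .
\end{equation}
The kernels are as stated by definition, and surjectivity follows from $\dim Q^\pm=\deg D^\pm$. Split them as $K_D=Q^+\oplus K_{-D^-}$ and $K_0=Q^-\oplus K_{-D^-}$, in this order. Then (\ref{chart}) gives
\begin{equation}\label{compare}
o(\Det\db_D)=o(\Det\db_0)\otimes o(Q^+)\otimes o(Q^-),
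\end{equation}
and $o(\Det\db_0)=\lambda(\TC)$.

Enlarging $V$ adds the same last summand $W$ to the three spaces $K_E$, and adds $\db W$ to $V$. This does not change (\ref{compare}). Any two choices of $V$ lie in a third, so (\ref{compare}) is independent of $V$, and hence commutes with diffeomorphisms.

It is also continuous on $B$. Near a given point of $B$, use the $(0,1)$-parts of a fixed space $V$, whose elements vanish on fixed discs around $D$. Restriction to the complement of smaller discs embeds the three vector bundles $K_E$ in one space of continuous functions. The inclusions in (\ref{seq}) are therefore continuous, and so are the maps to $Q^\pm$, by Cauchy's formula.

It remains to identify $o(Q^+)\otimes o(Q^-)$ with $\ell_D$. The coordinates $\zeta_y$ orient $T_D$, and they define isomorphisms $\jet_{D^\pm}\to Q^\pm$ by
\[
(d\zeta_y)^{\otimes j}\mapsto\zeta_y^{\,j-m_y}\quad(y\in D^+),\qquad
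(d\zeta_y)^{\otimes j}\mapsto\zeta_y^{\,j}\quad(y\in D^-).
\]
Replacing $\zeta_y$ by $\mu\zeta_y+O(\zeta_y^2)$ changes the map at $y$ by a triangular matrix of size $m_y$. Its diagonal entries are $\mu^{-m_y}$ if $y\in D^+$, and $1$ if $y\in D^-$. At a conjugate pair the change is complex linear, so it preserves orientations. At a real point of $D^-$ its determinant is $1$. At a real point of $D^+$ its determinant $\mu^{-m_y^2}$ has the sign of $\mu^{m_y}$, and the orientation of $T_D$ changes by the same sign. The identification $o(Q^+)\otimes o(Q^-)=\ell_D$ is thus independent of the coordinates. It is therefore continuous and commutes with diffeomorphisms.
\end{proof}

An element $u\in P$ identifies $\Det\db_D$ with a fibre of $\Det(L)$, and so $o(\Det\db_D)$ with $\lambda(L)$. By Proposition \ref{OD} we obtain a canonical continuous map over $B$,
\begin{equation}\label{tau}
\tau:P\longrightarrow\lambda(L)\otimes\lambda(\TC)\otimes\ell_D,\qquad\text{with}\quad\tau(fu)=\chi_L(f)\,\tau(u)
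\end{equation}
for all $f\in\R GL(L)$.

\subsection{Sliding a divisor along a curve}

An \emph{elementary curve} is a smoothly embedded curve $a\subset\Sigma$ of one of four types:
\begin{enumerate}[(I)]
\item an oval over which $\R L$ is non-orientable;
\item a pair of disjoint conjugate circles;
\item an oval over which $\R L$ is orientable;
\item a $c$-invariant circle without real points.
\end{enumerate}
We call it \emph{odd} if it is of type (III) or (IV).

\begin{Proposition}\label{gauge}
Every element of $\R GL(L)$ is homotopic to a real map $f:\Sigma\to S^1$ having $-1$ as a regular value. Then $f^{-1}(-1)$ is a disjoint union of elementary curves, and $\chi_L(f)=(-1)^\nu$, where $\nu$ is the number of odd ones. The character $\chi_L$ is trivial if and only if $L$ is exceptional.
\end{Proposition}

Let $U$ be a thin closed invariant tubular neighbourhood of an elementary curve $a$. A \emph{twist} in $U$ is an element of $\R GL(L)$ which equals $1$ outside $U$ and has winding number $\pm1$ along an arc joining the two sides of an annulus of $U$.

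\begin{Lemma}\label{slide}
Twists in $U$ exist. Their sign $\chi_L$ is $-1$ if $a$ is odd, and $+1$ otherwise.
\end{Lemma}

\begin{proof}
If $f$ and $f'$ are twists in $U$, one of $f'f$ and $f'f^{-1}$ has winding number zero across $U$. It then has a unique logarithm $h$ vanishing outside $U$. By uniqueness $h$ is real, so $e^{th}$ is a homotopy to $1$ in $\R GL(L)$. All twists in $U$ thus have the same sign, and it suffices to construct one with the stated sign.

Fix $J$. Place one point on $a$ in type (I), and two points in the other types, conjugate to each other in types (II) and (IV). Give them multiplicity $+1$. Add a point on each other oval over which $\R L$ is non-orientable, and adjust the degree with conjugate pairs outside $U$. This gives a compatible divisor $D_0$ with multiplicities $\pm1$.

Now slide the points lying on $a$ along $a$, at non-zero speed, keeping the divisor real. In types (I) and (II) each point makes one full turn. In types (III) and (IV) the two points move in the same direction until they have exchanged places. We obtain a loop $(D_t)_{t\in[0,1]}$ in some $\Sigma^{(\ud)}$, during which each point of $a$ outside $D_0$ is crossed exactly once.

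An orientation of $\R\Sigma$ orients $T_{D_t}$ along the whole loop. The space $\jet_{D_t^+}$ is that of the real functions on the support of $D_t^+$. Its monodromy is trivial in types (I) and (II), exchanges two coordinates in type (III), and conjugates a summand $\C$ in type (IV). So the monodromy of $\ell_{D_t}$ is $-1$ exactly when $a$ is odd.

The bundles $\OO_J(D_t)$ form a bundle over $\Sigma\times[0,1]$ which is a product away from $a$. Take a real connection which respects this product outside $U$. Parallel transport along $[0,1]$ lifts the loop to a path $u_t\in P$ whose sections $s_t=u_t(1)$ do not depend on $t$ outside $U$. Thus $u_1=fu_0$ with $f=1$ outside $U$. By (\ref{tau}), $\chi_L(f)$ is the monodromy of $\ell_{D_t}$.

We check that $f$ is a twist. Let $\beta$ be an arc across an annulus of $U$ which meets $a$ once, transversally and away from $D_0$. On the rectangle $\beta\times[0,1]$, the function $(y,t)\mapsto s_t(y)/s_0(y)$ equals $1$ on three sides and $f$ on the fourth. It vanishes only once, when a moving point $x_t$ crosses $\beta$. Near that zero it is a non-vanishing multiple of $\zeta(y)-\zeta(x_t)$, for a holomorphic coordinate $\zeta$, so the zero is non-degenerate. Hence $f$ has winding number $\pm1$ along $\beta$.
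\end{proof}

\begin{proof}[Proof of Proposition \ref{gauge}]
After a homotopy we have $|f|=1$, so that $f$ equals $1$ or $-1$ on each oval. Near an oval where $f=-1$, write $f=-e^{i\theta}$ with $\theta\circ c=-\theta$, and deform $\theta$ so that it becomes an anti-invariant normal coordinate near the oval. Away from the ovals $c$ acts freely, and ordinary transversality on the quotient makes $-1$ a regular value.

An oval which meets $Z=f^{-1}(-1)$ is a component of $Z$, so $Z$ is a disjoint union of elementary curves. For a small symmetric arc $I\subset S^1$ around $-1$, the set $f^{-1}(I)$ is a tubular neighbourhood of $Z$. Compose $f$ with a symmetric deformation of the identity of $S^1$ which stretches $I$ over the circle and shrinks its complement to $1$. The result is a product of twists, one for each elementary curve of $Z$. Lemma \ref{slide} now gives the formula.

It follows, twists existing along every elementary curve, that $\chi_L$ is trivial if and only if $\Sigma$ contains no odd curve. If $\Sigma$ is separating, $c$ exchanges the two components of $\Sigma\setminus\R\Sigma$, so there is no curve of type (IV). If it is not, the surface $(\Sigma\setminus\R\Sigma)/c$ is non-orientable, and the preimage of the core of a M\"obius band in it is of type (IV). So there is no odd curve exactly when $L$ is exceptional.
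\end{proof}

\subsection{The main theorem: proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Proposition \ref{gauge} to the map (\ref{tau}). If $L$ is not exceptional, $\chi_L$ is onto, so $\tau$ induces an isomorphism of double covers from $P/\ker\chi_L$ to its target. If $L$ is exceptional, $\chi_L$ is trivial, so $\tau$ is constant on the fibres of $P$ and is a canonical trivialization of its target. In both cases we have, canonically over $B$,
\[
\DD(N)=\lambda(L)\otimes\lambda(\TC)\otimes\ell_D .
\]
Together with Proposition \ref{rank}, this gives
\[
\lambda(N)=\pin(\R N)\otimes\DD(N)\otimes\lambda(\TC)^{\otimes n}\otimes\ell_D .
\]
The orientation cover of $\Det(N)$ is $\op(N)\times\lambda(N)$, and $\lambda(\TC)=o(H^1(\Sigma,\R)_{-1})$ by Lemma \ref{trivial}. The theorem follows.
\end{proof}

\begin{Remark}
Although Definition \ref{defD} mentions $\chi_L$, Proposition \ref{gauge} describes $\DD(N)$ without any Fredholm theory. Suppose that $L$ is not exceptional, and take two polarized operators over $(J,D)$ with sections $s$ and $s'$ in general position. They define the same point of $\DD(N)$ if and only if the curve on which $s'/s$ is a negative real number contains an even number of odd elementary curves.
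\end{Remark}

\end{document}
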